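\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}_\omega}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bv}[1]{[\![#1]\!]}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{Incomparable ultrafilters with isomorphic Boolean ultrapowers}
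\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove in ZFC that some complete c.c.c.\ Boolean algebra of cardinality $\cc^+$ carries $\cc^+$ pairwise Tukey-incomparable ultrafilters, all equivalent in the generalized Rudin-Keisler ordering of Jipsen, Pinus, and Rose. By the solution of Isbell's problem, it is consistent that no smaller complete algebra carries even two. On the Cohen algebra we obtain $\cc$ such ultrafilters from $\dd=\cc$, which answers a question of Brendle and Parente. We also remove the Continuum Hypothesis from their separation of the two generalized Rudin-Keisler orderings on the Cohen and random algebras.
\end{abstract}
\maketitle

\section{Introduction}
For ultrafilters over a set, Rudin-Keisler reductions correspond to embeddings between ultrapowers, and each of them induces a Tukey reduction. On complete Boolean algebras there are two competing notions: the M-ordering of Murakami \cite{murakami}, given by complete homomorphisms, and the JPR-ordering of Jipsen, Pinus, and Rose \cite{jpr}, given by embeddings of Boolean ultrapowers. The first still implies Tukey reducibility \cite[Proposition 2.7]{bp:comb}.

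In 2021, Brendle and Parente \cite{bp:ord} showed that under the Continuum Hypothesis the second does not: they built two JPR-equivalent, Tukey-incomparable ultrafilters on the Cohen algebra. From the same hypothesis they obtained JPR-equivalent, M-incomparable ultrafilters on every non-atomic complete c.c.c.\ algebra with at most $\aleph_1$ complete endomorphisms. They asked whether $\dd=\cc$ suffices for the former result, and whether the latter needs any hypothesis \cite[Questions 5.9 and 4.7]{bp:ord}. Here $\cc=2^{\aleph_0}$ and $\dd$ is the dominating number. Since then, Cancino-Manr\'iquez and Zapletal \cite{cz} have produced a model with a single Tukey type of non-principal ultrafilters over $\omega$. As we explain in Section \ref{s:ord}, this rules out a ZFC construction of Tukey-incomparable ultrafilters on any complete algebra of cardinality at most $\cc$.

Our ultrafilters will be JPR-equivalent because their Boolean ultrapowers are isomorphic, and Section \ref{s:ult} provides two ways of arranging this. In Section \ref{s:m} we obtain JPR-equivalent, M-incomparable ultrafilters in ZFC on the random algebra and on all non-atomic complete c.c.c.\ algebras of density at most $\aleph_1$. This settles the second question for the algebras named in \cite{bp:ord}, though not for arbitrary c.c.c.\ algebras. Section \ref{s:cohen} answers the first question: if $\dd=\cc$, then one JPR-class on the Cohen algebra contains $\cc$ pairwise Tukey-incomparable ultrafilters, and even $2^\cc$ if in addition $2^{<\cc}=\cc$.

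The main result, Theorem \ref{t:main}, is proved in the last section and has no hypothesis beyond ZFC. It gives $\cc^+$ ultrafilters, pairwise JPR-equivalent and Tukey-incomparable, on a complete c.c.c.\ algebra of cardinality $\cc^+$. By the obstruction just mentioned, this cardinality of the algebra is optimal.

\section{The orderings}\label{s:ord}

Throughout, $\B$ is a complete Boolean algebra and $\B\rest b=\{a\in\B\mid a\le b\}$. Filters are proper. By an \emph{endomorphism} we mean a complete homomorphism $\B\to\B$.

\begin{definition}\label{d:ord} Let $U$ and $V$ be ultrafilters on $\B$.
\begin{itemize}
\item $U\le_\mathrm{M}V$ means that $U=h^{-1}[V]$ for some $v\in V$ and some complete homomorphism $h\colon\B\to\B\rest v$.
\item $U\le_\mathrm{JPR}V$ means that to each maximal antichain $A$ one can assign a maximal antichain $g(A)$ and a map $f_A\colon g(A)\to A$ so that
\begin{enumerate}
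\item for $X\subseteq A$, we have $\bigvee X\in U$ exactly when $\bigvee f_A^{-1}[X]\in V$;
\item whenever $B$ refines $A$, the join of all $a\wedge b$ with $a\in g(A)$, $b\in g(B)$, and $f_B(b)\le f_A(a)$ lies in $V$.
\end{enumerate}
\item $U\le_\mathrm{T}V$ means that there are $f\colon U\to V$ and $g\colon V\to U$ such that $v\le f(u)$ always implies $g(v)\le u$.
\end{itemize}
\end{definition}

\begin{remark}\label{r:basic} An M-reduction can always be witnessed by an endomorphism, namely $b\mapsto h(b)\vee(b\wedge\neg v)$. If $f$ and $g$ witness $U\le_\mathrm{T}V$, then every $X\subseteq U$ with $\bigwedge f[X]\in V$ satisfies $\bigwedge X\in U$. Hence, as in Isbell \cite{isbell}, the map $v\mapsto\bigwedge\{u\in U\mid v\le f(u)\}$ is monotonic and sends $V$ onto a cofinal subset of $\langle U,\ge\rangle$.
\end{remark}

Cancino-Manr\'iquez and Zapletal \cite[Theorem 1.2]{cz} proved that the hypothesis of the next proposition is consistent with ZFC. We use their theorem only to see that our results are sharp.

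\begin{proposition}\label{p:sharp} Suppose that every non-principal ultrafilter over $\omega$ is Tukey above all directed sets of cardinality at most $\cc$. If $|\B|\le\cc$, then any two ultrafilters on $\B$ are Tukey-comparable.
\end{proposition}
\begin{proof} A principal ultrafilter is Tukey below every other. If $U$ is non-principal, then $\B\setminus U$ is dense, so it includes a maximal antichain $A$. The ultrafilter induced by $U$ over $A$ is non-principal and $|A|\le\cc$, so it is not $\sigma$-complete. Hence $U$ is not $\sigma$-complete. By \cite[Corollary 2.8]{bp:comb}, it is then Tukey above a non-principal ultrafilter over $\omega$, and so above every ultrafilter on $\B$.
\end{proof}

\section{Boolean ultrapowers}\label{s:ult}

A \emph{name} is a function $\tau\colon\omega\to\B$ whose values are pairwise disjoint and have join $1$. An element \emph{decides} $\tau$ if it lies below some $\tau(k)$. For $R\subseteq\omega^r$ let
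\[
\bv{R(\tau_1,\dots,\tau_r)}=\bigvee\{\tau_1(k_1)\wedge\dots\wedge\tau_r(k_r)\mid\langle k_1,\dots,k_r\rangle\in R\}.
\]
Let $\N$ be the structure consisting of $\omega$ with all finitary relations. The \emph{Boolean ultrapower} $\N^\B/U$ is the set of names modulo the relation $\bv{\sigma=\tau}\in U$, where $R(\bar\tau)$ is declared true when $\bv{R(\bar\tau)}\in U$. The following is the easy direction of \cite[Theorem 2.4]{jpr}, in the form we need.

\begin{lemma}\label{l:iso} If $\B$ is c.c.c.\ and $\N^\B/U\cong\N^\B/V$, then $U\equiv_\mathrm{JPR}V$.
\end{lemma}
\begin{proof} For a maximal antichain $A$, take a name $\tau_A$ whose non-zero values are the members of $A$. Its image under the isomorphism satisfies the predicate $\{k\mid\tau_A(k)>0\}$, and so has a representative $\sigma_A$ vanishing outside this set. Let $g(A)$ consist of the non-zero values of $\sigma_A$, and put $f_A(\sigma_A(k))=\tau_A(k)$. Condition (1) holds because unary relations are preserved, and (2) because $\{\langle k,l\rangle\mid\tau_B(l)\le\tau_A(k)\}$ is preserved. The other reduction is symmetric.
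\end{proof}

Our first method places several ultrapowers inside one structure. Fix a $\cc^{++}$-saturated elementary extension $\M$ of $\N$ and assume $|\B|\le\cc^+$, so that there are at most $\cc^+$ names.

\begin{definition} Let $\Sn$ be a set of names. A map $G\colon\Sn\to\M$ is an \emph{evaluation} if $0$ does not belong to
\[
F_G=\{\bv{R(\bar\tau)}\mid\bar\tau\text{ is a tuple from }\Sn\text{ and }\M\models R(G(\bar\tau))\}.
\]
It is \emph{total} if $\Sn$ contains all names. A name $x$ is \emph{free} over $\Sn$ if each $x(k)$ meets every non-zero finite meet of values of names in $\Sn$.
\end{definition}

The set $F_G$ is closed under finite meets. Restrictions of evaluations and unions of chains of evaluations are again evaluations.

\begin{lemma}\label{l:eval} Let $G\colon\Sn\to\M$ be an evaluation.
\begin{enumerate}
\item\label{e:total} If $G$ is total, then $F_G$ is an ultrafilter and $\N^\B/F_G$ is isomorphic to the range of $G$.
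\item\label{e:ext} If $F\supseteq F_G$ has the finite intersection property, then $G$ extends to a total evaluation $G'$ with $F\subseteq F_{G'}$.
\item\label{e:free} If $x$ is free over $\Sn$ and $m\in\M$, then $G\cup\{\langle x,m\rangle\}$ is an evaluation.
\end{enumerate}
\end{lemma}
\begin{proof} For \eqref{e:total}, two-valued names show that $F_G$ contains $b$ or $\neg b$ for each $b$, so it is an ultrafilter. Considering $R$ together with its complement, we see that $\bv{R(\bar\tau)}\in F_G$ if and only if $\M\models R(G(\bar\tau))$.

For \eqref{e:ext}, extend $F$ to an ultrafilter $U$. Suppose $\bv{R(\bar\tau,\bar\sigma)}\in U$, where $\bar\tau$ comes from $\Sn$ and $\bar\sigma$ lists distinct names outside $\Sn$. The projection $R'$ of $R$ to the first block of coordinates has $\bv{R'(\bar\tau)}\in U$. As $F_G\subseteq U$, it follows that $\M\models\exists\bar y\,R(G(\bar\tau),\bar y)$. Thus the formulae $R(G(\bar\tau),\bar y)$ obtained in this way, with one variable for each name outside $\Sn$, are finitely satisfiable. A realization of them defines $G'$ with $F_{G'}=U$.

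For \eqref{e:free}, suppose $\M\models R(G(\bar\tau),m)$. Then $\bv{R'(\bar\tau)}>0$, so there is $\langle\bar k,l\rangle\in R$ with $\bigwedge_i\tau_i(k_i)>0$. This element meets $x(l)$, whence $\bv{R(\bar\tau,x)}>0$.
\end{proof}

The second method is specific to the Cohen algebra $\C$, which we view as the algebra of regular open subsets of $X=\omega\times{}^\omega2$. Let $\K$ be the subalgebra of clopen sets, and let $[n,s]=\{\langle n,x\rangle\mid s\subset x\}$.

Given an index set $I$, consider $Z=\omega\times({}^\omega2)^I$. We write its points as $z=\langle n,\langle x_i\mid i\in I\rangle\rangle$, put $\pi_i(z)=\langle n,x_i\rangle$, and abbreviate $\{z\in Z\mid\dots\}$ to $\{\dots\}$. Let $W$ be an ultrafilter of clopen subsets of $Z$ with no compact member; ``a.e.''\ will mean ``on a member of $W$''. We denote by $\N^Z/W$ the structure of continuous functions $Z\to\omega$, with equality and all relations interpreted a.e.

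A \emph{string} is a continuous map $\sigma\colon Z\to{}^{<\omega}2$ such that the length of $\sigma(z)$ depends only on $n$. We write $\sigma\sqsubseteq\sigma'$ if $\sigma(z)\subseteq\sigma'(z)$ a.e. Each string determines a filter
\[
U_\sigma=\{b\in\C\mid[n,\sigma(z)]\le b\text{ a.e.}\},
\]
and each $\sqsubseteq$-chain $B$ a filter $U_B=\bigcup_{\sigma\in B}U_\sigma$. For $i\in I$, let $B_i$ be the chain of all strings $z\mapsto x_i\rest f(n)$ with $f\in{}^\omega\omega$. Note that $U_{B_i}\cap\K=\{v\in\K\mid\pi_i^{-1}[v]\in W\}$.

\begin{definition} A chain $B$ is \emph{full} if
\begin{enumerate}
\item[(F1)] for every name $\tau$ there is $\sigma\in B$ such that $[n,\sigma(z)]$ decides $\tau$ a.e.;
\item[(F2)] for every continuous $\chi\colon Z\to\omega$ there are $\sigma\in B$ and $\Lambda\colon\omega\times{}^{<\omega}2\to\omega$ such that $\chi(z)=\Lambda(n,\sigma(z))$ a.e.
\end{enumerate}
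\end{definition}

For clopen sets, $v\subseteq^*v'$ means that $v\setminus v'$ is compact. An ultrafilter of clopen sets with no compact member is a \emph{$P$-point} if each of its countable subsets has a $\subseteq^*$-lower bound in it. Following Star\'y \cite{stary}, an ultrafilter $U$ on $\C$ is a \emph{coherent $P$-ultrafilter} if, whenever $A_k$ ($k<\omega$) are subsets of a maximal antichain $A$ with joins in $U$, some $A'\subseteq A$ with join in $U$ has each $A'\setminus A_k$ finite.

\begin{lemma}\label{l:full} If $B$ is full, then $U_B$ is an ultrafilter in which $U_B\cap\K$ is cofinal, and $\N^{\C}/U_B\cong\N^Z/W$. If moreover $W$ is a $P$-point, then $U_B\cap\K$ is a $P$-point and $U_B$ is a coherent $P$-ultrafilter.
\end{lemma}
\begin{proof} The sets $\sigma[w]=\bigcup_{z\in w}[n,\sigma(z)]$, for $\sigma\in B$ and $w\in W$, are clopen, non-compact, and cofinal in $U_B$. For a name $\tau$, let $G(\tau)\in\N^Z/W$ be given a.e.\ by the $k$ with $[n,\sigma(z)]\le\tau(k)$, where $\sigma$ is as in (F1). Since $B$ is a chain, $G$ is well defined and $R(G(\bar\tau))$ implies $\bv{R(\bar\tau)}\in U_B$. Applying this also to the complement of $R$ shows that $U_B$ is an ultrafilter and that $G$ induces an embedding. Given $\chi$, take $\sigma$ and $\Lambda$ as in (F2) and let $f(n)$ be the length of $\sigma(z)$. Then $G$ sends the name $k\mapsto\bigcup\{[n,s]\mid|s|=f(n),\ \Lambda(n,s)=k\}$ to $\chi$, so the embedding is onto.

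Now let $W$ be a $P$-point and consider sets $\sigma_k[w_k]$ for $k<\omega$. Let $f$ eventually exceed the length of each $\sigma_k$. By (F1) for the antichain $\{[n,s]\mid|s|=f(n)\}$, some $\sigma\in B$ has length at least $f(n)$ a.e., and so $\sigma_k\sqsubseteq\sigma$ for all $k$. Choose $w\in W$ with $w\subseteq^*w_k\cap\{\sigma_k(z)\subseteq\sigma(z)\}$ for all $k$. Then $\sigma[w]\subseteq^*\sigma_k[w_k]$ for all $k$.

Finally, given $A$ and $A_k$, apply this with $\sigma_k[w_k]\le\bigvee A_k$. By (F1) we may extend $\sigma$ and shrink $w$ so that each $[n,\sigma(z)]$ with $z\in w$ lies below a member of $A$. The members of $A$ which meet $\sigma[w]$ form the required $A'$, since only finitely many of them arise from each $n$.
\end{proof}

\section{M-incomparable ultrafilters}\label{s:m}

We start with the Cohen algebra, taking $I=\{0,1\}$. The plan is to copy initial segments of $x_0$ into $x_1$ and conversely, but so rarely that no single endomorphism can read all the copies.

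Fix a non-principal ultrafilter $\D$ over $\omega$, and let $\kappa$ be the cofinality of ${}^\omega\omega/\D$, a regular uncountable cardinal. Choose a $<_\D$-cofinal sequence $\langle f_\alpha\mid\alpha<\kappa\rangle$ of strictly increasing functions such that $f_0(n)=2^n$ and, writing $L_\alpha=f_\alpha\circ f_\alpha$, we have $2L_\beta<_\D f_\alpha$ whenever $\beta<\alpha$.

For limit $\alpha$, let $\mathcal{I}_\alpha$ be the set of functions which are $\le_\D f_\beta$ for some $\beta<\alpha$; it is closed under sums. If $H\in{}^\omega\omega$ is strictly increasing, with iterates $H^n$, call $\alpha$ \emph{closed under $H$} if $n\mapsto H^n(\ell(n))$ belongs to $\mathcal{I}_\alpha$ whenever $\ell$ does. Club many $\alpha$ have this property. Split the limit ordinals below $\kappa$ into stationary sets $S_0$ and $S_1$. We define three kinds of clopen subsets of $Z$, each with a \emph{level} $\alpha$.

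\begin{itemize}
\item For each limit $\alpha$, let $C_\alpha$ be the set of all $z$ such that $s^\frown t\subset x_0$ and $t^\frown s\subset x_1$ for some $s,t$ of length $L_\alpha(n)$.
\item For each name $\tau$, take a strictly increasing $H_\tau$ such that, if $n,|s|\le m$, then $[n,t]$ decides $\tau$ for some $t\supseteq s$ of length $H_\tau(m)$. Pick $\alpha$ closed under $H_\tau$, and let $R_\tau$ be the set of all $z$ such that $[n,x_i\rest L_\alpha(n)]$ decides $\tau$ for both $i$.
\item For each endomorphism $h$, take a strictly increasing $H_h$ such that, if $n,|s|\le m$, then
\begin{equation}\label{eq:h}
[n,t]\le h([n',t'])\text{ for some }t\supseteq s,\ n'\le H_h(m),\ t'\text{ with }|t|=H_h(m),\ |t'|=m+1.
\end{equation}
For $i<2$ pick $\alpha\in S_i$ closed under $H_h$; the set $K_{h,i}$ of level $\alpha$ is defined next.
\end{itemize}

There are only $\cc$ endomorphisms, so we may label them with distinct reals $r_h\in{}^\omega2$. With $h$, $i$, and $\alpha$ as above, let $p(n)$ be the largest $p$ such that
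\[
H_h^n(p)<f_\alpha(n)\quad\text{and}\quad p\equiv\sum_{k<n}r_h(k)2^k\pmod{2^n},
\]
and let $p(n)=0$ if there is none. If $\ell\in\mathcal{I}_\alpha$, then $H_h^n(\ell(n)+2^n)<f_\alpha(n)$ for $\D$-almost all $n$. For these $n$, the number $p(n)$ has the prescribed residue and $\ell(n)<p(n)<L_\alpha(n)$. Moreover, for each $k$ and all large $n$,
\begin{equation}\label{eq:p}
n'\le f_\alpha(n)\implies H_h^k(p(n'))\le L_\alpha(n).
\end{equation}
Indeed, if $n'\ge k$ and $p(n')>0$ then $H_h^k(p(n'))<f_\alpha(n')\le L_\alpha(n)$, while the other values of $p(n')$ form a finite set. Let $b=\{\langle n,x\rangle\mid x(p(n))=0\}$. We put $z\in K_{h,i}$ if $[n,x_{1-i}\rest L_\alpha(n)]$ lies below $\neg h(b)$ in case $\pi_i(z)\in b$, and below $h(b)$ in case $\pi_i(z)\notin b$.

The greedy step in the following proof comes from the construction of remote points by van Douwen \cite{vd} and by Chae and Smith \cite{cs}.

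\begin{lemma}\label{l:fip} The sets $C_\alpha$, $R_\tau$, $K_{h,i}$, together with the sets $\{n\in Y\}$ for $Y\in\D$, have the finite intersection property.
\end{lemma}
\begin{proof} Choose finitely many sets of the first three kinds and go through their levels in increasing order. For $\D$-almost all $n$ we build sequences $s_0,s_1$, initially empty. After level $\alpha$ they will have length $2L_\alpha(n)$, and every point $\langle n,x_0,x_1\rangle$ with $s_0\subset x_0$ and $s_1\subset x_1$ will lie in all chosen sets of level at most $\alpha$.

When we reach level $\alpha\in S_i$, the current length, as a function of $n$, belongs to $\mathcal{I}_\alpha$. Let $K_{h_l,i}$ for $l<k$ be the chosen sets of the third kind at this level, with associated $H_l$, $p_l$, and $b_l$. Extend $s_0$ and $s_1$ to decide $\tau$ for each chosen $R_\tau$ of level $\alpha$. Then use \eqref{eq:h} to arrange $[n,s_{1-i}]\le h_l([n_l,\emptyset])$ for some $n_l$, for each $l<k$. By the closure of $\alpha$, this can be done so that both sequences have length $\ell(n)$, where $\ell\in\mathcal{I}_\alpha$ and $n,n_l\le\ell(n)$.

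Put $m_l=\max\{\ell(n),p_l(n_l)\}$. By \eqref{eq:p} and closure, $H_l^k(m_l)\le L_\alpha(n)$ for $\D$-almost all $n$. We extend $s_{1-i}$ in rounds $j=1,\dots,k$. In round $j$, take an unused $l$ for which $H_l^j(m_l)$ is least. The current length is at most $m=H_l^{j-1}(m_l)$: this is clear for $j=1$, and otherwise follows from the choice made in the previous round. So \eqref{eq:h} gives an extension $t$ of length $H_l^j(m_l)$ with $[n,t]\le h_l([n_l,t'])$ and $|t'|>p_l(n_l)$. Thus $[n,t]$ lies below $h_l(b_l)$ or below its complement. After the last round, pad $s_{1-i}$ to length $L_\alpha(n)$.

For $\D$-almost all $n$ the positions $p_l(n)$ are distinct and lie between $\ell(n)$ and $L_\alpha(n)$. Hence $s_i$ can be extended to length $L_\alpha(n)$ with the bits required by the sets $K_{h_l,i}$. Lastly, replace $\langle s_0,s_1\rangle$ with $\langle s_0{}^\frown s_1,s_1{}^\frown s_0\rangle$, which takes care of $C_\alpha$.
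\end{proof}

\begin{proposition}\label{p:mcohen} There are JPR-equivalent, M-incomparable ultrafilters on $\C$.
\end{proposition}
\begin{proof} Let the ultrafilter $W$ contain the sets of Lemma \ref{l:fip}. The sets $R_\tau$ give (F1) for $B_0$ and $B_1$. By compactness, a continuous $\chi$ depends only on $n$, $x_0\rest f(n)$, and $x_1\rest f(n)$ for some $f$. Any $C_\alpha$ with $f\le_\D L_\alpha$ then gives (F2) for both chains. By Lemmas \ref{l:full} and \ref{l:iso}, $U_{B_0}$ and $U_{B_1}$ are JPR-equivalent ultrafilters. For each $h$ and $i$, the set $K_{h,i}$ ensures that $b\in U_{B_i}$ if and only if $h(b)\notin U_{B_{1-i}}$. Remark \ref{r:basic} yields M-incomparability.
\end{proof}

For algebras of uncountable density we use evaluations. Say that $e$ \emph{splits} $d$ if both $d\wedge e$ and $d\wedge\neg e$ are non-zero.

\begin{proposition}\label{p:msplit} Let $\B$ be c.c.c.\ with $|\B|\le\cc$, and let $\kappa$ be a cardinal of uncountable cofinality. Suppose that $\B$ has a dense subset of size $\kappa$, and that any fewer than $\kappa$ non-zero elements are split by a single element. Then there are JPR-equivalent, M-incomparable ultrafilters on $\B$.
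\end{proposition}
\begin{proof} Let $D$ be a subalgebra of size less than $\kappa$. Choose $e_0,e_1,\dots$ so that $e_k$ splits all non-zero elements of the algebra generated by $D\cup\{e_j\mid j<k\}$. Any name $x$ with $x(k)\ge e_k\wedge\bigwedge_{j<k}\neg e_j$ for all $k$ has the property that each $x(k)$ meets each non-zero element of $D$.

So, with $\lambda=\cf\kappa$, there is an increasing sequence $\langle D_\alpha\mid\alpha<\lambda\rangle$ of subalgebras of size less than $\kappa$, with dense union, such that $D_{\alpha+1}$ contains the values of such a name $x_\alpha$ for $D_\alpha$. Let $\Sn_\alpha$ consist of the names whose values are joins of subsets of $D_\alpha$. Then $x_\alpha\in\Sn_{\alpha+1}$ is free over $\Sn_\alpha$, and by the c.c.c.\ every name lies in some $\Sn_\alpha$.

Fix disjoint stationary sets $T_0,T_1\subseteq\lambda$ of ordinals of cofinality $\omega$. For $\delta\in T_0\cup T_1$, take an increasing sequence $\langle\delta_n\mid n<\omega\rangle$ cofinal in $\delta$ and define $y_\delta\in\Sn_\delta$ by
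\[
y_\delta(k)=\bigvee_{n<\omega}\bigl(x_0(n)\wedge x_{\delta_n}(k)\bigr).
\]
Using Lemma \ref{l:eval}, we define evaluations $G_0$ and $G_1$ on $\Sn_\alpha$ by recursion on $\alpha$. Extensions are arbitrary except for the following two requirements.

At stage $\alpha+1$, choose a non-standard $m_\alpha\in\M$ such that each element of $G_0[\Sn_\alpha]\cup G_1[\Sn_\alpha]$ is the image of $m_\alpha$ under a function from $\N$. It exists by saturation, since there are $\cc$ functions $\omega\to\omega$ any finitely many of which take any prescribed values at infinitely many common arguments \cite{ek}. Put $G_0(x_\alpha)=G_1(x_\alpha)=m_\alpha$.

At stage $\delta\in T_i$, first extend $G_{1-i}$ to $\Sn_\delta$. The \emph{type} of $m\in\M$ is the ultrafilter $\{A\subseteq\omega\mid\M\models A(m)\}$. As $|\Sn_\delta|\le\cc$, some ultrafilter $\mathcal{E}$ over $\omega$ is not the type of any element of $G_{1-i}[\Sn_\delta]$. Each $b$ in the current $F_{G_i}$ is a join of elements of some $D_\alpha$ with $0<\alpha<\delta$. It meets infinitely many $x_0(n)$, because $m_0$ is non-standard. Taking such an $n$ with $\delta_n\ge\alpha$, we see that $b$ meets every $y_\delta(k)$. Therefore $F_{G_i}\cup\{\bv{A(y_\delta)}\mid A\in\mathcal{E}\}$ has the finite intersection property, and we extend $G_i$ so that $G_i(y_\delta)$ has type $\mathcal{E}$.

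The range of a total evaluation is closed under the functions of $\N$. So $G_0$ and $G_1$ have the same range, and the ultrafilters $U_i=F_{G_i}$ are JPR-equivalent. Suppose that $U_i=h^{-1}[U_{1-i}]$ for an endomorphism $h$. Choose $\delta\in T_i$ such that $h\circ x_\alpha\in\Sn_\delta$ for all $\alpha<\delta$. Then $h\circ y_\delta\in\Sn_\delta$, and $G_{1-i}(h\circ y_\delta)$ has the same type as $G_i(y_\delta)$. This contradicts stage $\delta$.
\end{proof}

\begin{theorem}\label{t:m} Let $\B$ be the random algebra, or any non-atomic complete c.c.c.\ Boolean algebra with a dense subset of size at most $\aleph_1$. Then $\B$ carries two ultrafilters which are JPR-equivalent and M-incomparable.
\end{theorem}
\begin{proof} For the random algebra, let $\kappa$ be the cofinality of the null ideal; $\cf\kappa>\omega$ because this is a $\sigma$-ideal. The algebra has density $\kappa$ by Cicho\'n, Kamburelis, and Pawlikowski \cite{ckp}, and any fewer than $\kappa$ non-zero elements are split by one element by Burke \cite[Theorem 1]{burke}. So Proposition \ref{p:msplit} applies.

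In the other case we may pass to any $\B\rest b$. Indeed, ultrafilters on $\B\rest b$ generate ultrafilters on $\B$ with the same Boolean ultrapowers, and an endomorphism $h$ reducing one of the latter to the other yields the reduction $a\mapsto h(a)\wedge b$ between the former. Thus we assume that $\B$ is atomless and, by Proposition \ref{p:mcohen}, that no $\B\rest e$ with $e>0$ has a countable dense subset.

It remains to split the non-zero elements of a countable subalgebra $D$ (compare Bozeman \cite{bozeman}), for then Proposition \ref{p:msplit} applies with $\kappa=\aleph_1$. Let the ideal $J$ be maximal subject to $J\cap D=\{0\}$. Suppose that $J\cap(\B\rest e)=\{0\}$ for some $e>0$. For $0<b\le e$, maximality gives $j\in J$ and a non-zero $d\in D$ with $d\le b\vee j$, whence $0<d\wedge e\le b$. Then $\B\rest e$ has a countable dense subset, a contradiction. So $J$ is dense and includes a maximal antichain $A$. Each non-zero $d\in D$ meets infinitely many members of $A$. As $D$ is countable, $A$ can be divided into two parts such that each of these $d$ meets members of both. The join of either part is as required.
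\end{proof}

Every algebra in \cite[Theorem 4.6]{bp:ord} has cardinality $\aleph_1$, so that theorem is contained in Theorem \ref{t:m}. We have not been able to remove the restriction on the density altogether.

\begin{question} Does every non-atomic complete c.c.c.\ Boolean algebra carry JPR-equivalent, M-incomparable ultrafilters?
\end{question}

\section{Tukey-incomparable ultrafilters on the Cohen algebra}\label{s:cohen}

We now take $I=\cc$ and build $W$ by recursion. The first step is to cut the number of relevant Tukey reductions down to $\cc$. The lemma below is a variant of \cite[Theorem 5.7]{bp:ord}, and its proof follows Dobrinen and Todor\v{c}evi\'c \cite[Theorem 20]{dt}. Say that $\varphi\colon\K\to\C$ \emph{carries $V$ to $U$} if $\varphi[V\cap\K]$ is a cofinal subset of $U$.

\begin{lemma}\label{l:maps} There is a set $\Phi$ of at most $\cc$ maps $\K\to\C$ with the following property. Let $U\le_\mathrm{T}V$ be ultrafilters on $\C$, where $V\cap\K$ is a $P$-point and is cofinal in $V$. Then some $\varphi\in\Phi$ carries $V$ to $U$.
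\end{lemma}
\begin{proof} Enumerate the sets $[n,s]$ as $\{d_m\mid m<\omega\}$ and let $X_k=k\times{}^\omega2$. For each set $R$ of pairs $\langle m,K\rangle$, with $m<\omega$ and $K\in\K$ compact, let $\Phi$ contain the map
\[
\varphi_R(v)=\bigvee\{d_m\mid\langle m,v\cap X_k\rangle\notin R\text{ for some }k\}.
\]
By Remark \ref{r:basic} there is a monotonic $\psi\colon V\to U$ with cofinal range. Put $\langle m,K\rangle\in R$ if there is $v_{m,K}\in V\cap\K$ with $K\subseteq v_{m,K}$ and $d_m\nleq\psi(v_{m,K})$, and fix such witnesses. Then $\varphi_R$ is monotonic, and $\varphi_R(v)\le\psi(v)$ for $v\in V\cap\K$. It suffices to show that equality holds for cofinally many $v$.

Let $v_0\in V\cap\K$. Shrinking it, assume that $v_0\subseteq^*v_{m,K}$ for all $\langle m,K\rangle\in R$. Choose $0=k_0<k_1<\cdots$ such that $v_0\setminus X_{k_{j+1}}\subseteq v_{m,K}$ whenever $\langle m,K\rangle\in R$, $m\le j$, and $K=v_0\cap(a\times{}^\omega2)$ for some $a\subseteq k_j$. Let $Y$ be the union of the intervals $[k_j,k_{j+1})$ for $j$ of one parity, chosen so that $v=v_0\cap(Y\times{}^\omega2)\in V$. Suppose $d_m\le\psi(v)$. Take $j\ge m$ of the other parity, and let $K=v\cap X_{k_j}$. If $\langle m,K\rangle$ were in $R$, we would have $v\subseteq v_{m,K}$ and so $d_m\le\psi(v_{m,K})$, which is false. Hence $d_m\le\varphi_R(v)$.
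\end{proof}

The next lemma lists the steps of the recursion; the first is Ketonen's argument \cite{ketonen}.

\begin{lemma}\label{l:step} Let $F$ be a filter of clopen subsets of $Z$ which contains each $\{n\ge k\}$ and is generated by $\lambda$ sets, where $\aleph_0\le\lambda<\dd$. For each of the following requirements, some filter $F'\supseteq F$ generated by $\lambda$ sets guarantees it for all ultrafilters $W\supseteq F'$.
\begin{enumerate}
\item\label{st:p} Given clopen sets $w_k$ ($k<\omega$): the filter $F'$ itself contains the complement of some $w_k$, or else a $\subseteq^*$-lower bound of them all.
\item\label{st:name} Given $i$ and a name $\tau$: the chain $B_i$ satisfies \textup{(F1)} for $\tau$.
\item\label{st:code} Given $i$ and a continuous $\chi$: the chain $B_i$ satisfies \textup{(F2)} for $\chi$.
\item\label{st:kill} Given $i\neq j$ and $\varphi\in\Phi$: the map $\varphi$ does not carry $U_{B_j}$ to $U_{B_i}$.
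\end{enumerate}
\end{lemma}
\begin{proof} We use the following fact.
\begin{itemize}
\item[$(*)$] Given fewer than $\dd$ pairs $\langle Y,h\rangle$ with $Y\subseteq\omega$ infinite and $h\in{}^\omega\omega$, there is $g$ such that, for each pair, $g(n)>h(n)$ for infinitely many $n\in Y$.
\end{itemize}
Any increasing $g$ not eventually dominated by any of the functions $n\mapsto h(\min(Y\setminus n))$ will do. Below, $w$ ranges over a base of $F$ of size at most $\lambda$. Its projection $\supp w$ to $\omega$ is infinite. By compactness there is $\ell_w\in{}^\omega\omega$ such that membership in $w$ depends only on $n$ and the sequences $x_i\rest\ell_w(n)$. Define $\ell_\chi$ similarly.

\eqref{st:p} If some $w_k\notin F$, add its complement. Otherwise assume the $w_k$ decrease, and let $h_w(k)$ be the least $n\ge k$ in $\supp(w\cap w_k)$. Apply $(*)$ to the pairs $\langle\omega,h_w\rangle$. The clopen set $\bigcup_k(w_k\cap\{k\le n\le g(k)\})$ meets every $w$ and is a $\subseteq^*$-lower bound; add it.

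\eqref{st:name} For $n\in\supp w$, choose $[n,s]\subseteq\pi_i[w]$ deciding $\tau$ and let $h_w(n)=|s|$. Apply $(*)$ to the pairs $\langle\supp w,h_w\rangle$. The set $\{[n,x_i\rest g(n)]\text{ decides }\tau\}$ meets every $w$; add it.

\eqref{st:code} Apply $(*)$ to the pairs $\langle\supp w,\max\{\ell_w,\ell_\chi\}\rangle$. Consider the clopen set of all $z$ such that $x_i$, from position $g(n)$ on, begins with $\chi(z)$ zeros followed by a one. It meets every $w$, since for suitable $n$ these bits affect neither $\chi$ nor membership in $w$; add it. As $\chi$ is bounded for each fixed $n$, on this set it can be read from $n$ and $x_i\rest f(n)$ for a large enough $f$.

\eqref{st:kill} Apply $(*)$ to the supports of finite intersections of sets $w$, paired with the maxima of the corresponding $\ell_w$. Then the sets $w\cap\{g(n)>\ell_w(n)\}$ generate a filter $F_1\supseteq F$. Let $b=\{\langle n,x\rangle\mid x(g(n))=0\}$. Flipping the bit $x_i(g(n))$ preserves the generators of $F_1$ and every set $\pi_j^{-1}[v]$, and it exchanges $\pi_i^{-1}[b]$ with its complement. So if $\pi_j^{-1}[v]$ is compatible with $F_1$, then so are its intersections with $\pi_i^{-1}[b]$ and with the complement.

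Suppose some $v\in\K$ has $\varphi(v)\le b$ and $\pi_j^{-1}[v]$ compatible with $F_1$. Then add $\pi_j^{-1}[v]\setminus\pi_i^{-1}[b]$ to $F_1$, so that $v\in U_{B_j}$ but $\varphi(v)\notin U_{B_i}$. If there is no such $v$, add $\pi_i^{-1}[b]$ to $F_1$. Now $b\in U_{B_i}$, but no $v\in U_{B_j}\cap\K$ has $\varphi(v)\le b$.
\end{proof}

\begin{theorem}\label{t:cohen} Assume $\dd=\cc$. Then there are $\cc$ coherent $P$-ultrafilters on $\C$ which are pairwise JPR-equivalent and Tukey-incomparable. If also $2^{<\cc}=\cc$, then there are $2^\cc$ such ultrafilters.
\end{theorem}
\begin{proof} There are $\cc$ requirements in Lemma \ref{l:step}. Start from the sets $\{n\ge k\}$ and meet one requirement at each stage $\alpha<\cc$, taking unions at limits. At stage $\alpha$ we also add the $\alpha$th clopen set or its complement. The $\alpha$th filter has at most $|\alpha|+\aleph_0<\dd$ generators, so the recursion goes through. It produces a $P$-point $W$ for which every $B_i$ is full. By Lemmas \ref{l:full}, \ref{l:iso}, and \ref{l:maps}, the ultrafilters $U_{B_i}$ for $i<\cc$ are as required.

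Now assume $2^{<\cc}=\cc$, so that $\cc$ is regular and $\cc^{<\cc}=\cc$. During the recursion, consider also each set $C$ of fewer than $\cc$ strings, cofinally often. Suppose that any two members of $C$ take comparable values on a set in the current filter. Choose $j\in I$ on which no generator and no member of $C$ depends, and add the sets $\{\sigma(z)\subset x_j\}$ for $\sigma\in C$. Using $(*)$ as in step \eqref{st:kill}, add also the sets $\{|\sigma(z)|<g(n)\}$ for $\sigma\in C$ and a suitable $g$. By regularity, all filters still have fewer than $\cc$ generators. For the resulting $W$, every chain of fewer than $\cc$ strings has an upper bound.

Consequently, any $\cc$ dense sets of strings are met by a chain. Each instance of (F1) or (F2) is a dense requirement: extend every value of a string to decide $\tau$, or append a code for $\chi(z)$, and then pad. Also, the filters of $\sigma^\frown0$ and $\sigma^\frown1$ contain complementary elements. A binary tree of height $\cc$ therefore shows that $\mathcal{U}=\{U_B\mid B\text{ is full}\}$ has cardinality $2^\cc$. Its members are JPR-equivalent coherent $P$-ultrafilters, and by Lemma \ref{l:maps} each has at most $\cc$ ultrafilters on $\C$ Tukey below it.

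We distinguish two cases, as Dobrinen and Todor\v{c}evi\'c \cite{dt} do for ultrafilters over $\omega$. Hajnal's theorem \cite{hajnal} states that a set mapping on an infinite cardinal $\mu$, with values of size less than a fixed $\nu<\mu$, has a free set of size $\mu$. If $2^\cc>\cc^+$, this finishes the proof.

Suppose $2^\cc=\cc^+$. For $\varphi\in\Phi$ and a string $\sigma$, let $T(\varphi,\sigma)=\bigcup_{\sigma'\sqsupseteq\sigma}\varphi[U_{\sigma'}\cap\K]$. Let $\mathcal{X}$ be the set of ultrafilters which have some $T(\varphi,\sigma)$ as a cofinal subset; then $|\mathcal{X}|\le\cc$. It suffices to find, for each $\mathcal{V}\subseteq\mathcal{U}\setminus\mathcal{X}$ of size at most $\cc$, a member of $\mathcal{U}\setminus\mathcal{X}$ incomparable with all members of $\mathcal{V}$. Take a full chain $B$ meeting the following dense sets:
\begin{itemize}
\item $\{\sigma\mid U_\sigma\nsubseteq U\}$, for each $U$ which is in $\mathcal{X}$ or Tukey below a member of $\mathcal{V}$;
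\item $\{\sigma\mid\varphi[U_\sigma\cap\K]\nsubseteq V\text{ or }T(\varphi,\sigma)\subseteq V\}$, for each $\varphi\in\Phi$ and $V\in\mathcal{V}$.
\end{itemize}
By the first family, $U_B$ is outside $\mathcal{X}$ and is not below any $V\in\mathcal{V}$. If $\varphi$ carried $U_B$ to $V\in\mathcal{V}$, the second family would give $\sigma\in B$ with $\varphi[U_B\cap\K]\subseteq T(\varphi,\sigma)\subseteq V$, and so $V\in\mathcal{X}$. Hence $V\nleq_\mathrm{T}U_B$.
\end{proof}

Under the Continuum Hypothesis, we thus have the largest possible number of ultrafilters in place of the two in \cite[Theorem 5.8]{bp:ord}. By Proposition \ref{p:sharp}, some hypothesis is needed on the Cohen algebra.

\begin{question} Does the existence of a coherent $P$-ultrafilter on $\C$ already yield two JPR-equivalent, Tukey-incomparable ultrafilters on $\C$?
\end{question}

\section{Tukey-incomparable ultrafilters in ZFC}\label{s:zfc}

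Let $\theta=\cc^+$ and $E=\{\delta<\theta\mid\cf\delta=\omega\}$. We shall tell ultrafilters apart by the set of $\delta\in E$ at which they contain certain infinite meets. The use of stationary sets to separate cofinal types goes back to Todor\v{c}evi\'c \cite{tod:dir}, and our partial order is related to his orderings of countable compact sets \cite{tod:ccc}. We rely on two theorems of ZFC.
\begin{itemize}
\item (Engelking and Kar\l owicz \cite{ek}) There is a set $\mathcal{G}\subseteq{}^\theta\omega$ of size $\cc$ such that every countable partial function from $\theta$ to $\omega$ is included in a member of $\mathcal{G}$.
\item (Shelah \cite[Chapter III]{shelah}) For every stationary $S\subseteq E$ there are increasing cofinal maps $\eta_\delta\colon\omega\to\delta$, for $\delta\in S$, such that every club in $\theta$ includes the range of some $\eta_\delta$.
\end{itemize}

A \emph{pattern} is a sequence $c=\langle q_n,g_n\mid0<n<\omega\rangle$, where each $q_n$ is a countable partial function from $\theta$ to $\omega$ and each $g_n\in\mathcal{G}$. There are $\theta$ patterns. Partition $E$ into stationary sets $E_{\xi,c}$, indexed by ordinals $\xi<\theta$ and patterns $c$, and let $E_\xi=\bigcup_cE_{\xi,c}$. On each $E_{\xi,c}$ fix maps $\eta_\delta$ as in Shelah's theorem. For $\delta\in E_{\xi,c}$ we call $c$ the pattern of $\delta$, and we put $g_{\delta,n}=g_n$ for $n>0$ and $g_{\delta,0}=\emptyset$.

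\begin{definition} Let $P$ be the set of partial functions $p$ from $\theta$ to $\omega$ such that
\begin{itemize}
\item $\dom p$ is closed in $\theta$ and has order type less than the ordinal $\omega^\omega$;
\item for every accumulation point $\delta$ of $\dom p$ there is $\beta<\delta$ with $p\rest(\beta,\delta)\subseteq g_{\delta,p(\delta)}$.
\end{itemize}
We order $P$ by reverse inclusion, and let $P_\gamma=\{p\in P\mid\dom p\subseteq\gamma\}$.
\end{definition}

For $d<\omega$, a finite union of sets of order type less than $\omega^d$ again has order type less than $\omega^d$. It follows that $p\cup q\in P$ whenever $p,q\in P$ agree on their common domain. Also, $p\rest(\beta+1)$ and $p\rest(\beta,\theta)$ belong to $P$ whenever $p$ does.

\begin{lemma} The partial order $P$ is c.c.c.
\end{lemma}
\begin{proof} We prove that $P_\gamma$ is c.c.c.\ by induction on $\gamma\le\theta$. If $\cf\gamma=\omega$, then $P_\gamma$ is a countable union of earlier $P_\beta$.

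Let $\gamma=\delta+1$. If $\delta\notin E$, each $p\in P_\gamma$ is a condition in $P_\delta$ with at most one more value, and the claim is clear. If $\delta\in E$, then for each $p\in P_\gamma$ there are $k,n<\omega$ with
\[
p\rest(\eta_\delta(k),\delta]\subseteq(g_{\delta,n}\rest\delta)\cup\{\langle\delta,n\rangle\}.
\]
Among uncountably many conditions, two have the same $k$ and $n$ and compatible restrictions to $\eta_\delta(k)+1$. These two are compatible.

Let $\cf\gamma>\omega$ and let $A\subseteq P_\gamma$ be an antichain. For $\beta<\gamma$, choose a maximal set $A_\beta\subseteq A$ whose members have pairwise incompatible restrictions to $\beta+1$. It is countable by the inductive hypothesis. Choose an increasing sequence $\langle\beta_i\mid i<\omega^\omega\rangle$ in $\gamma$ with $A_{\beta_i}\subseteq P_{\beta_{i+1}}$. If $p\in A$, then by the bound on its order type $\dom p$ misses some interval $(\beta_i,\beta_{i+1})$. Some $q\in A_{\beta_i}$ is compatible with $p\rest(\beta_i+1)$, hence with $p$, and so $p=q$. Thus $A=\bigcup_iA_{\beta_i}$ is countable.
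\end{proof}

From now on $\B$ is the completion of $P$, so $\B$ is c.c.c.\ and $|\B|=\theta$. Let $\B_\beta$ be the set of joins of subsets of $P_{\beta+1}$. Since $p$ and $p\rest(\beta+1)$ are compatible with the same members of $P_{\beta+1}$, this is a complete subalgebra.

Let $\Sn_\alpha$ be the set of names whose values all lie in a single $\B_\beta$ with $\beta<\alpha$. The sequence $\langle\Sn_\alpha\mid\alpha\le\theta\rangle$ is continuous, and $\Sn_\theta$ contains all names. Define $x_\alpha\in\Sn_{\alpha+1}$ by $x_\alpha(k)=\{\langle\alpha,k\rangle\}$. A condition undefined at $\alpha$ can be extended by any value there. Therefore $x_\alpha$ is a name, it is free over $\Sn_\alpha$, and $p\le x_\alpha(k)$ holds only if $p(\alpha)=k$. Since $g_{\delta,0}=\emptyset$, we obtain
\begin{equation}\label{eq:zero}
x_\delta(0)\wedge\bigwedge_{k<\omega}x_{\alpha_k}(0)=0\quad\text{whenever }\alpha_0<\alpha_1<\cdots\text{ converge to }\delta.
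\end{equation}

\begin{definition} Let $\delta\in E$ have pattern $\langle q_n,g_n\mid0<n<\omega\rangle$. A sequence $\langle v_k\mid k<\omega\rangle$ in $\B$ is \emph{$\delta$-admissible} if each $q_n$ belongs to $P_{\eta_\delta(0)}$ and
\[
v_k=\bigvee_{0<n<\omega}(q_n\cup r_{k,n})
\]
for some conditions $r_{k,n}\subseteq g_n$, where $\dom r_{k,n}\subseteq(\eta_\delta(k),\eta_\delta(k+1))$ and the order type of $\dom r_{k,n}$ does not depend on $k$.
\end{definition}

\begin{lemma}\label{l:adm} Let $\delta\in E$, and let $F\subseteq\bigcup_{\beta<\delta}\B_\beta\setminus\{0\}$ be closed under finite meets. Then $F$, together with the meets of all $\delta$-admissible sequences of elements of $F$, has the finite intersection property.
\end{lemma}
\begin{proof} Let $b\in F$, and for $j\le J$ let $\langle v^j_k\mid k<\omega\rangle$ be a $\delta$-admissible sequence in $F$, witnessed by conditions $r^j_{k,n}$. Choose $m\ge1$ with $b\in\B_{\eta_\delta(m)}$. The element
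\[
b'=b\wedge\bigwedge\{v^j_k\mid j\le J,\ k<m\}
\]
is non-zero, belongs to $\B_{\eta_\delta(m)}$, and lies below $\bigvee_nq_n$. So there are $n>0$ and $p\in P_{\eta_\delta(m)+1}$ with $p\le b'$ and $p\supseteq q_n$.

For each $k$, the union $r_k=\bigcup_{j\le J}r^j_{k,n}$ is included in $g_n$, and is therefore a condition. Its domain has order type less than $\omega^d$ for some $d<\omega$ independent of $k$. Let
\[
p'=p\cup\bigcup_{k\ge m}r_k\cup\{\langle\delta,n\rangle\}.
\]
The domains of the $r_k$ lie in successive intervals converging to $\delta$, so $\dom p'$ is closed and has order type less than $\omega^\omega$. Its only new accumulation point is $\delta$, and $p'\rest(\eta_\delta(m),\delta)\subseteq g_n=g_{\delta,n}$. Hence $p'\in P$. It lies below $b$ and below every $v^j_k$.
\end{proof}

\begin{theorem}\label{t:main} There is a complete c.c.c.\ Boolean algebra of cardinality $\cc^+$ with ultrafilters $\langle U_\xi\mid\xi<\cc^+\rangle$ such that $U_\zeta\equiv_\mathrm{JPR}U_\xi$ and $U_\zeta\nleq_\mathrm{T}U_\xi$ whenever $\zeta\neq\xi$.
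\end{theorem}
\begin{proof} We define evaluations $G_\xi$, for all $\xi<\theta$ at once, on the sets $\Sn_\alpha$ by recursion on $\alpha$, taking unions at limits. The extension from $\Sn_\alpha$ to $\Sn_{\alpha+1}$ is chosen so that:
\begin{enumerate}
\item\label{c:code} if $\alpha\notin E$, then $G_\xi(x_\alpha)=m_\alpha$, an element of $\M$ not depending on $\xi$;
\item\label{c:zero} if $\alpha\in E\setminus E_\xi$, then $G_\xi(x_\alpha)=0$;
\item\label{c:meet} if $\alpha\in E_\xi$, then the meet of each $\alpha$-admissible sequence in $F_{G_\xi\rest\Sn_\alpha}$ belongs to $F_{G_\xi\rest\Sn_{\alpha+1}}$.
\end{enumerate}
This is possible by Lemmas \ref{l:eval} and \ref{l:adm}, for any choice of $m_\alpha$. At most $\theta$ elements of $\M$ enter the ranges at each stage. By bookkeeping, we can therefore arrange that every element which ever enters the range of some $G_\xi$ is $m_\alpha$ for a later $\alpha\notin E$.

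Let $U_\xi=F_{G_\xi}$. By \eqref{c:code}, all the $G_\xi$ have the same range, so these ultrafilters are JPR-equivalent by Lemmas \ref{l:eval} and \ref{l:iso}. Note that $F_{G_\xi\rest\Sn_\delta}=U_\xi\cap\bigcup_{\beta<\delta}\B_\beta$ for $\delta\in E$. Thus \eqref{c:meet} says that, for $\delta\in E_\xi$, the ultrafilter $U_\xi$ is closed under meets of $\delta$-admissible sequences.

Suppose that $\zeta\neq\xi$ and $U_\zeta\le_\mathrm{T}U_\xi$, with $f\colon U_\zeta\to U_\xi$ as in Definition \ref{d:ord}. By \eqref{c:zero}, $x_\alpha(0)\in U_\zeta$ for every $\alpha\in E_\xi$. For such $\alpha$, use the c.c.c.\ to choose conditions $p_{\alpha,n}$, and define a countable set $s_\alpha$, by
\[
f(x_\alpha(0))=\bigvee_{0<n<\omega}p_{\alpha,n},\qquad s_\alpha=\{\alpha\}\cup\bigcup_{0<n<\omega}\dom p_{\alpha,n}.
\]
As $\cc^{\aleph_0}<\theta$, the $\Delta$-system lemma gives $\rho<\theta$ and $Y\subseteq E_\xi\setminus(\rho+1)$ of size $\theta$ such that the sets $s'_\alpha=s_\alpha\setminus(\rho+1)$, for $\alpha\in Y$, are pairwise disjoint. Since $P_{\rho+1}$ and $\mathcal{G}$ have size at most $\cc$, we may shrink $Y$ and find a pattern $c=\langle q_n,g_n\mid0<n<\omega\rangle$ such that, for all $\alpha\in Y$ and $n>0$,
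\[
p_{\alpha,n}\rest(\rho+1)=q_n\quad\text{and}\quad p_{\alpha,n}\rest(\rho,\theta)\subseteq g_n,
\]
and the order type of $\dom p_{\alpha,n}\setminus(\rho+1)$ depends only on $n$.

For each $\beta<\theta$, all but at most $\cc$ of the sets $s'_\alpha$ lie above $\beta$. Hence there is a club of ordinals $\gamma>\rho$ such that, for every $\beta<\gamma$, the interval $(\beta,\gamma)$ includes $s'_\alpha$ for some $\alpha\in Y$. Choose $\delta\in E_{\xi,c}$ such that $\eta_\delta$ takes its values in this club. Then choose $\alpha_k\in Y$ with $s'_{\alpha_k}\subseteq(\eta_\delta(k),\eta_\delta(k+1))$ for each $k$.

The sequence $\langle f(x_{\alpha_k}(0))\mid k<\omega\rangle$ is $\delta$-admissible, so its meet belongs to $U_\xi$. By Remark \ref{r:basic}, $\bigwedge_kx_{\alpha_k}(0)\in U_\zeta$. But $x_\delta(0)\in U_\zeta$ as well, and the $\alpha_k$ increase to $\delta$. This contradicts \eqref{eq:zero}.
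\end{proof}

In particular, it is a theorem of ZFC that JPR-equivalence does not imply Tukey comparability. By Proposition \ref{p:sharp} and \cite{cz}, this cannot be proved with an algebra of cardinality less than $\cc^+$, even if the chain condition is dropped.

\begin{thebibliography}{99}
\bibitem{bozeman} K. Bozeman, \emph{On the relationship between density and weak density in Boolean algebras}, Proc. Amer. Math. Soc. \textbf{112} (1991), 1137--1141.
\bibitem{bp:comb} J. Brendle and F. Parente, \emph{Combinatorics of ultrafilters on Cohen and random algebras}, J. Symb. Log. \textbf{87} (2022), 109--126. Numbering as in arXiv:2009.11530.
\bibitem{bp:ord} J. Brendle and F. Parente, \emph{Orderings of ultrafilters on Boolean algebras}, Topology Appl. \textbf{323} (2023), 108279. Numbering as in arXiv:2107.01447.
\bibitem{burke} M. R. Burke, \emph{Weakly dense subsets of the measure algebra}, Proc. Amer. Math. Soc. \textbf{106} (1989), 867--874.
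\bibitem{cz} J. Cancino-Manr\'iquez and J. Zapletal, \emph{On the Isbell problem}, preprint, arXiv:2410.08699.
\bibitem{cs} S. B. Chae and J. H. Smith, \emph{Remote points and $G$-spaces}, Topology Appl. \textbf{11} (1980), 243--246.
\bibitem{ckp} J. Cicho\'n, A. Kamburelis, and J. Pawlikowski, \emph{On dense subsets of the measure algebra}, Proc. Amer. Math. Soc. \textbf{94} (1985), 142--146.
\bibitem{dt} N. Dobrinen and S. Todor\v{c}evi\'c, \emph{Tukey types of ultrafilters}, Illinois J. Math. \textbf{55} (2011), 907--951.
\bibitem{vd} E. K. van Douwen, \emph{Remote points}, Dissertationes Math. \textbf{188} (1981).
\bibitem{ek} R. Engelking and M. Kar\l owicz, \emph{Some theorems of set theory and their topological consequences}, Fund. Math. \textbf{57} (1965), 275--285.
\bibitem{hajnal} A. Hajnal, \emph{Proof of a conjecture of S. Ruziewicz}, Fund. Math. \textbf{50} (1961), 123--128.
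\bibitem{isbell} J. R. Isbell, \emph{The category of cofinal types. II}, Trans. Amer. Math. Soc. \textbf{116} (1965), 394--416.
\bibitem{jpr} P. Jipsen, A. Pinus, and H. Rose, \emph{Rudin-Keisler posets of complete Boolean algebras}, Math. Log. Q. \textbf{47} (2001), 447--454.
\bibitem{ketonen} J. Ketonen, \emph{On the existence of $P$-points in the Stone-\v{C}ech compactification of integers}, Fund. Math. \textbf{92} (1976), 91--94.
\bibitem{murakami} M. Murakami, \emph{Standardization principle of nonstandard universes}, J. Symb. Log. \textbf{64} (1999), 1645--1655.
\bibitem{shelah} S. Shelah, \emph{Cardinal arithmetic}, Oxford Logic Guides, vol. 29, Oxford University Press, 1994.
\bibitem{stary} J. Star\'y, \emph{Coherent ultrafilters and nonhomogeneity}, Comment. Math. Univ. Carolin. \textbf{56} (2015), 257--264.
\bibitem{tod:dir} S. Todor\v{c}evi\'c, \emph{Directed sets and cofinal types}, Trans. Amer. Math. Soc. \textbf{290} (1985), 711--723.
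\bibitem{tod:ccc} S. Todor\v{c}evi\'c, \emph{Two examples of Borel partially ordered sets with the countable chain condition}, Proc. Amer. Math. Soc. \textbf{112} (1991), 1125--1128.
\end{thebibliography}
\end{document}
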